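\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}

\title[Rigid subsets of measure expanding sets]{Rigid subsets of measure expanding sets via a variance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a countable abelian group $G$ is \emph{measure expanding} if each of its translates is a set of measurable recurrence. For the groups he calls reasonably homogeneous, Griesmer proved that every measure expanding set has a measure expanding subset each of whose translates is a set of rigidity for a free weak mixing $G$-system.

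We give a short, self-contained proof. The recurrence comes from Parseval's identity applied to a distance function, and one use of Baire's theorem produces the systems for all translates at once. The proof works whenever every subgroup $nG$ is trivial or infinite, and this condition is also necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sets of recurrence and rigidity sequences}
Throughout, $G$ is a countably infinite abelian group. A \emph{$G$-system} $(X,\mu,T)$ is a measure preserving action of $G$ on a standard Borel probability space. It is \emph{free} if the fixed points of $T^g$ form a null set for each $g\neq 0$, and \emph{weak mixing} if its cartesian square is ergodic. We use the terminology of \cite{Griesmer}.

\begin{definition}
A set $S\subseteq G$ is
\begin{enumerate}
\item[$\bullet$] a \emph{set of recurrence} if, whenever $D$ has positive measure in a $G$-system $(X,\mu,T)$, some $g\in S$ satisfies $\mu(D\cap T^{-g}D)>0$;
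\item[$\bullet$] a \emph{set of strong recurrence} if, for each such $D$, the numbers $\mu(D\cap T^{-g}D)$ are bounded away from $0$ on an infinite subset of $S$;
\item[$\bullet$] \emph{measure expanding} if $S+t$ is a set of recurrence for each $t\in G$;
\item[$\bullet$] a \emph{set of rigidity} for $(X,\mu,T)$ if it is infinite and its elements, listed without repetition, form a \emph{rigidity sequence} $(s_n)$, meaning that $\mu(D\triangle T^{-s_n}D)\to 0$ for all measurable $D$.
\end{enumerate}
\end{definition}

Measure expanding sets are infinite. Indeed, a finite set has a translate $E$ which omits $0$, and in the Bernoulli shift on $\{0,1\}^G$ the cylinder $D=\{\omega:\omega_0=1,\ \omega|_E=0\}$ is disjoint from $T^{-g}D$ for all $g\in E$.

\subsection{Results}
Consider the following condition on $G$:
\begin{equation}\label{eqn:H}
\text{for each $n\in\N$, the subgroup $nG$ is trivial or infinite.}\tag{H}
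\end{equation}

\begin{theorem}\label{thm:Main}
Suppose $G$ satisfies \eqref{eqn:H}. Then every measure expanding set $S\subseteq G$ has a measure expanding subset $S'$ such that, for each $t\in G$, the translate $S'+t$ is a set of rigidity for some free weak mixing $G$-system.
\end{theorem}

Let $\Sigma_q$ be the direct sum of countably infinitely many copies of $\Z/q\Z$. Griesmer \cite[Theorem 1.3]{Griesmer} obtained this conclusion for \emph{reasonably homogeneous} groups: those of infinite exponent and those of the form $\Sigma_{q_1}\oplus\cdots\oplus\Sigma_{q_m}$. Both kinds satisfy \eqref{eqn:H}. In the first case $nG$ cannot be finite, as $n|nG|$ would then annihilate $G$. In the second, $nG$ is a direct sum of infinitely many copies of one finite group. Thus Theorem \ref{thm:Main} contains Griesmer's theorem, and the purpose of this article is to give it a simpler proof.

The hypothesis that the proof needs turns out to be exact.

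\begin{proposition}\label{prop:Converse}
If $G$ has a subset each of whose translates is a set of rigidity for some free $G$-system, then $G$ satisfies \eqref{eqn:H}.
\end{proposition}

\begin{remark}
The group $G=(\Z/2\Z)\oplus\Sigma_4$ satisfies \eqref{eqn:H}. It is not reasonably homogeneous: writing $G[2]=\{g:2g=0\}$, the quotient $G[2]/(G[2]\cap 2G)$ has order $2$, while for a sum of groups $\Sigma_q$ it is trivial or infinite. So the obstruction discussed in \cite[Remark 1.5]{Griesmer} affects only some of the groups excluded there.
\end{remark}

For completeness we also deduce the two companion results of \cite{Griesmer}, Theorem 1.6 and Corollary 1.4 there.

\begin{theorem}\label{thm:Finite}
Let $G=A\oplus H$, where $A$ is finite and $H$ satisfies \eqref{eqn:H}. Suppose $S\subseteq G$ and $S+h$ is a set of recurrence for each $h\in H$. Then there is a set $S'\subseteq S\cap H$ such that each $S'+h$, $h\in H$, is both a set of recurrence and a set of rigidity for some free weak mixing $G$-system.
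\end{theorem}

\begin{corollary}\label{cor:Strong}
In any countably infinite abelian group, every measure expanding set has a measure expanding subset none of whose translates is a set of strong recurrence. For each translate, strong recurrence fails in a weak mixing system.
\end{corollary}

\subsection{Generic measures, proof of Theorem \ref{thm:Main}}
Let $\T=\R/\Z$, and let $\|\theta\|\in[0,\frac12]$ be the distance from $\theta\in\T$ to $0$. We regard the dual $\widehat G$ as the compact group of homomorphisms $G\to\T$. Let $\M$ be the space of Borel probability measures on $\widehat G$; it is compact and metrizable in the weak$^*$ topology. For $\sigma\in\M$ and $g\in G$ put
\[
\varphi_\sigma(g):=\int\cos\bigl(2\pi\chi(g)\bigr)\,d\sigma(\chi),
\]
a continuous function of $\sigma$. The usual Gaussian construction, recalled in \S\ref{sec:Gaussian}, turns measures into systems.

\begin{lemma}\label{lem:Gaussian}
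There is a dense $G_\delta$ set $\M_0\subseteq\M$ with the following property. For each $\sigma\in\M_0$ there is a free weak mixing $G$-system for which every sequence $(s_n)$ with $\varphi_\sigma(s_n)\to1$ is a rigidity sequence.
\end{lemma}

For $\delta>0$, call $R\subseteq G$ a \emph{set of $\delta$-recurrence} if, whenever $\mu(D)\geq\delta$ in a $G$-system, some $g\in R$ satisfies $\mu(D\cap T^{-g}D)>0$. Fix an enumeration $t_1,t_2,\dots$ of $G$. The next proposition is proved in \S\ref{sec:Characters}.

\begin{proposition}\label{prop:Dense}
Suppose $G$ satisfies \eqref{eqn:H}, $S\subseteq G$ is measure expanding, and $k\in\N$. Let $U_k$ consist of those $(\sigma_i)\in\M^{\N}$ for which there is a finite set $F\subseteq S$ such that, for every $i\leq k$,
\begin{enumerate}
\item[(i)] $F+t_i$ is a set of $1/k$-recurrence;
\item[(ii)] $\varphi_{\sigma_i}(s+t_i)>1-1/k$ for all $s\in F$.
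\end{enumerate}
Then $U_k$ is open and dense in $\M^{\N}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The set $\M_0^{\N}$ is a dense $G_\delta$ in $\M^{\N}$, so by Baire's theorem it contains a sequence $(\sigma_i)$ lying in every $U_k$. Let $F_k\subseteq S$ witness its membership in $U_k$, and put $S':=\bigcup_k F_k$. By (i), $S'$ is measure expanding, and hence infinite. By (ii), for $k\geq i$ we have $\varphi_{\sigma_i}(s+t_i)>1-1/k$ for all $s\in S'$ outside the finite set $F_1\cup\dots\cup F_k$. So $S'+t_i$ is a set of rigidity for the system that Lemma \ref{lem:Gaussian} attaches to $\sigma_i$.
\end{proof}

\subsection{Relation to earlier work}
Recurrence and strong recurrence were first separated by Forrest \cite{Forrest}. The case $S=G=\Z$ of Theorem \ref{thm:Main} is due to Griesmer \cite{GrPop}. Ackelsberg \cite{Ackelsberg} treated $S=G$ in general groups without the requirement of freeness, and conjectured a free version for translates by a finite index subgroup. Cherry \cite{Cherry} proved that conjecture for groups of finite exponent, and \cite{Griesmer} proves it in general. The only earlier proof we know for a prescribed set $S$ is the one in \cite{Griesmer}.

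That proof starts from a recurrence theorem for Hamming balls in finite groups, quoted from \cite{GrPop}. It transfers the theorem to $G$ through Cayley graphs, upper Banach density and a correspondence principle. It then builds measures on Cantor sets by induction, and diagonalizes three times: over the error, over a base for $\widehat G$, and over the translates. In our proof the Hamming ball theorem and its transfer are replaced by the estimate \eqref{eqn:Variance}, applied directly in the given system. The Cantor sets and the three diagonalizations are replaced by the category argument above.

We keep two ideas from \cite{Griesmer}. One is to work with uniform measures on many independent characters; our Lemma \ref{lem:Ball} is a quantitative version of Lemma 6.3 there. The other is the use of a product system to move a return time into $S$ \cite[Lemma 4.2]{Griesmer}, which is Step 3 of the proof of Lemma \ref{lem:Ball}.

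The remaining tools also have precedents. Step 1 of that proof is a case of the Efron--Stein inequality \cite{EfronStein}. The averaging in Step 2 is modeled on the proof by Glasner, Tsirelson and Weiss that L\'evy groups have only trivial spatial actions \cite[Theorem 1.1]{GTW}. Lemma \ref{lem:Compact} goes back to Forrest \cite[Lemma 6.4]{ForrestThesis}, and Gaussian systems are used to realize rigidity sequences in \cite{BdJLR,Ackelsberg}. Category arguments were applied to Kronecker sets by Kaufman \cite{Kaufman} and to rigidity sequences by Badea, Grivaux and Matheron \cite{BGM}. Recently Kousek, Saavedra-Araya and Zelada \cite{KSZ} showed that, given an increasing sequence of integers, a generic transformation is rigid along a subsequence along which every set of positive measure sweeps out the space. Their sweeping condition concerns the transformation being constructed, whereas a measure expanding set must work for all systems.

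\subsection{Outline of the article}
Section \ref{sec:Balls} proves the main lemma. Section \ref{sec:Characters} deduces Proposition \ref{prop:Dense}, and \S\ref{sec:Gaussian} proves Lemma \ref{lem:Gaussian}. These sections complete the proof of Theorem \ref{thm:Main}, using only basic measure theory and Fourier analysis on compact abelian groups. Section \ref{sec:Exceptional} treats the groups that fail \eqref{eqn:H}.

\section{Recurrence properties of balls}\label{sec:Balls}

Let $K$ be a closed subgroup of $\T$ and let $r\in\N$. Give $K^r$ its Haar probability measure $dz$ and the translation invariant metric
\[
d(z,z'):=\frac1r\sum_{j=1}^r\|z_j-z_j'\|.
\]

\begin{lemma}\label{lem:Ball}
Let $\rho:G\to K^r$ be a homomorphism with dense image, and let $\varepsilon,\delta>0$ satisfy $r\delta\varepsilon^2>1$. If $S\subseteq G$ is measure expanding and $y\in K^r$, then $\{s\in S:d(\rho(s),y)<\varepsilon\}$ is a set of $\delta$-recurrence.
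\end{lemma}

\begin{proof}
\emph{Step 1: a variance bound.} Let $u:K^r\to\R$ be $1$-Lipschitz, and let $E_ju$ be its average over the $j$th coordinate, so that $|u-E_ju|\leq 1/(2r)$. The Fourier expansion of $u-E_ju$ consists of those terms in the expansion of $u$ whose character depends on $z_j$. Each nontrivial character $\psi$ depends on some coordinate, so Parseval's identity gives
\begin{equation}\label{eqn:Variance}
\int|u(z+y)-u(z)|^2\,dz\leq4\sum_{\psi\neq0}|\hat u(\psi)|^2
\leq4\sum_{j=1}^r\|u-E_ju\|_2^2\leq\frac1r.
\end{equation}

\emph{Step 2: a return time in the ball.} Let $(X,\mu,T)$ be a $G$-system and let $\mu(D)\geq\delta$. For $x\in X$ and $z\in K^r$ define
\[
f(x,z):=\inf\{d(z,\rho(g)):g\in G,\ T^gx\in D\},
\]
with $f(x,z):=1$ if the orbit of $x$ misses $D$. This function is bounded, measurable, and $1$-Lipschitz in $z$. It satisfies $f(x,z+\rho(a))=f(T^ax,z)$ for all $a\in G$. Since $T$ preserves $\mu$, the continuous function
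\[
\Phi(z):=\int_X|f(x,z+y)-f(x,z)|^2\,d\mu(x)
\]
is invariant under the dense subgroup $\rho(G)$, and is therefore constant. We have $f(x,0)=0$ for $x\in D$, so Fubini's theorem and \eqref{eqn:Variance} yield
\[
\int_Df(x,y)^2\,d\mu(x)\leq\Phi(0)=\int\Phi(z)\,dz\leq\frac1r<\varepsilon^2\mu(D).
\]
Hence $f(x,y)<\varepsilon$ on a subset of $D$ of positive measure. As $G$ is countable, there is a single $g\in G$ such that $d(\rho(g),y)<\varepsilon$ and $C:=D\cap T^{-g}D$ has positive measure.

\emph{Step 3: moving the return time into $S$.} Put $\eta:=\varepsilon-d(\rho(g),y)$, and let $V\subseteq K^r$ be the open ball of radius $\eta/2$ about $0$. Let $a\in G$ act on $X\times K^r$ by $(x,z)\mapsto(T^ax,z+\rho(a))$. The set $C\times V$ has positive measure and $S-g$ is a set of recurrence. So there is an $s\in S$ such that $a:=s-g$ satisfies
\[
\mu(C\cap T^{-a}C)>0\qquad\text{and}\qquad V\cap(V-\rho(a))\neq\varnothing.
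\]
The first condition gives $\mu(D\cap T^{-s}D)>0$, because $C\subseteq D$ and $T^{-a}C\subseteq T^{-s}D$. The second gives $d(\rho(s),\rho(g))<\eta$, and so $d(\rho(s),y)<\varepsilon$.
\end{proof}

\section{Finding finite sets via independent characters}\label{sec:Characters}

\subsection{Compactness and independence}
We need two standard facts.

\begin{lemma}\label{lem:Compact}
Every set of $\delta$-recurrence contains a finite set of $\delta$-recurrence.
\end{lemma}

\begin{proof}
Let $I$ be the weak$^*$ compact set of shift invariant probability measures $\nu$ on $\{0,1\}^G$ with $\nu\{\omega_0=1\}\geq\delta$. If $\mu(D)\geq\delta$ in a $G$-system, the image of $\mu$ under $x\mapsto(1_D(T^gx))_{g\in G}$ lies in $I$. Consequently $R$ is a set of $\delta$-recurrence if and only if the open sets $\{\nu:\nu\{\omega_0=\omega_g=1\}>0\}$, $g\in R$, cover $I$. Take a finite subcover.
\end{proof}

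From now on, let $K=\T$ if $G$ has infinite exponent, and $K=\frac1q\Z/\Z$ if $G$ has exponent $q$. Every $\chi\in\widehat G$ takes values in $K$, and an integer annihilates $K$ if and only if it annihilates $G$.

\begin{lemma}\label{lem:Independent}
If $G$ satisfies \eqref{eqn:H} and $r\in\N$, then for Haar almost every $(\chi_1,\dots,\chi_r)\in\widehat G^r$, the map $g\mapsto(\chi_1(g),\dots,\chi_r(g))$ has dense image in $K^r$.
\end{lemma}

\begin{proof}
If the image is not dense, it is annihilated by a nontrivial character of $K^r$. Thus $n_1\chi_1+\dots+n_r\chi_r=0$, where the $n_i$ are integers and $n_jK\neq\{0\}$ for some $j$. By \eqref{eqn:H}, $n_jG$ is infinite. Its annihilator $\{\chi:n_j\chi=0\}$ therefore has infinite index in $\widehat G$, and is a null set. Once the other coordinates are fixed, the relation confines $\chi_j$ to one coset of this annihilator. By Fubini's theorem, each of the countably many such relations holds only on a null set.
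\end{proof}

\subsection{Proof of Proposition \ref{prop:Dense}}
For a fixed finite set $F$, condition (i) does not involve $(\sigma_i)$ and condition (ii) is open. So $U_k$ is open.

Membership in $U_k$ depends only on the first $k$ coordinates. To prove density, it is thus enough to satisfy (i) and (ii) with $\sigma_1,\dots,\sigma_k$ in given nonempty open sets $W_1,\dots,W_k\subseteq\M$. Consider the arrays $(\chi_{ij})\in\widehat G^{kn}$ for which
\[
\sigma_i:=\frac1n\sum_{j=1}^n\delta_{\chi_{ij}}\in W_i\qquad\text{for all }i\leq k.
\]
They form an open set. It is nonempty for all large $n$, as one sees by choosing a finitely supported measure in each $W_i$ and rounding its weights to multiples of $1/n$. Put $\varepsilon:=1/(2\pi k^2)$ and fix such an $n>\varepsilon^{-2}$. By Lemma \ref{lem:Independent}, we can choose the array so that $\rho:=(\chi_{ij}):G\to K^{kn}$ has dense image.

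Define $y\in K^{kn}$ by $y_{ij}:=-\chi_{ij}(t_i)$, and let
\[
R:=\{s\in S:d(\rho(s),y)<\varepsilon\}.
\]
For $s\in R$ and $i\leq k$ we have
\[
1-\varphi_{\sigma_i}(s+t_i)\leq\frac{2\pi}n\sum_{j=1}^n\|\chi_{ij}(s)-y_{ij}\|
\leq2\pi k\,d(\rho(s),y)<\frac1k,
\]
so every finite $F\subseteq R$ satisfies (ii). On the other hand,
\[
R+t_i=\{s\in S+t_i:d(\rho(s),y+\rho(t_i))<\varepsilon\}
\]
is a set of $1/k$-recurrence, by Lemma \ref{lem:Ball} applied to $S+t_i$ with $r=kn$ and $\delta=1/k$. For each $i\leq k$, Lemma \ref{lem:Compact} gives a finite subset of $R$ whose translate by $t_i$ is a set of $1/k$-recurrence. The union $F$ of these $k$ subsets satisfies (i). \qed

\section{Gaussian systems}\label{sec:Gaussian}

\begin{proof}[Proof of Lemma \ref{lem:Gaussian}]
Let $\M_0$ be the set of $\sigma\in\M$ such that
\begin{enumerate}
\item[(a)] $\varphi_\sigma(a)<1$ for every $a\neq0$;
\item[(b)] for every finite $E\subseteq G$ and $k\in\N$, there is an $a\in G$ with $|\varphi_\sigma|<1/k$ on $E+a$.
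\end{enumerate}
These are countably many open conditions. A measure with a strictly positive continuous density satisfies (a) because characters separate points, and (b) by the Riemann--Lebesgue lemma. Convolution with an approximate identity shows that such measures are dense in $\M$. Hence $\M_0$ is a dense $G_\delta$.

Fix $\sigma\in\M_0$. The function $\varphi_\sigma$ is real and positive definite, so there is a centered Gaussian measure $\mu$ on $X=\R^G$ with $\int x_gx_h\,d\mu=\varphi_\sigma(g-h)$. It is preserved by the shifts $(T^ax)_g=x_{g+a}$, and
\begin{equation}\label{eqn:Increment}
\int|x_{g+a}-x_g|^2\,d\mu=2-2\varphi_\sigma(a).
\end{equation}
For $a\neq0$, condition (a) makes $x_a-x_0$ a nondegenerate Gaussian variable. It is almost surely nonzero, so the action is free.

Suppose $\varphi_\sigma(s_n)\to1$. By \eqref{eqn:Increment}, $\|u\circ T^{s_n}-u\|_2\to0$ for every bounded Lipschitz function $u$ of finitely many coordinates. These functions are dense in $L^2(\mu)$, so $(s_n)$ is a rigidity sequence.

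Finally, (b) provides a sequence $(a_n)$ with $\varphi_\sigma(g+a_n)\to0$ for all $g$. For finite $E\subseteq G$, convergence of covariances shows that $(x|_E,(T^{a_n}x)|_E)$ converges in distribution to a pair of independent copies of $x|_E$. Therefore
\[
\int u\cdot(v\circ T^{a_n})\,d\mu\longrightarrow\int u\,d\mu\int v\,d\mu
\]
for bounded continuous functions $u,v$ of finitely many coordinates, and then for all $u,v\in L^2(\mu)$. This property passes to the cartesian square and implies ergodicity. So the system is weak mixing.
\end{proof}

\section{The exceptional groups}\label{sec:Exceptional}

We use the standard fact that finite products of weak mixing systems are weak mixing. We also use the following consequence of freeness: for each $b\neq0$ there is a set $D$ with
\begin{equation}\label{eqn:Free}
\mu(D)>0\qquad\text{and}\qquad D\cap T^{-b}D=\varnothing.
\end{equation}
Indeed, as $B$ runs through a countable algebra of Borel sets separating points, the sets $B\setminus T^{-b}B$ cover almost all of $X$, and any one of positive measure will do.

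The first argument below is a general form of an obstruction found by Ackelsberg \cite[\S7.1]{Ackelsberg}. The other two follow the deductions in \cite[\S9]{Griesmer}, with minor changes.

\begin{proof}[Proof of Proposition \ref{prop:Converse}]
Suppose $nG$ is finite. If $(a_k)$ is a rigidity sequence for a free system, then so is $(na_k)$, since $\mu(D\triangle T^{-na}D)\leq n\mu(D\triangle T^{-a}D)$. By \eqref{eqn:Free}, the sequence $(na_k)$ takes no nonzero value infinitely often, so it is eventually $0$. Now let $(s_k)$ enumerate the given set, and let $t\in G$. For large $k$ we get both $ns_k=0$ and $n(s_k+t)=0$, whence $nt=0$. Thus $nG$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Finite}]
An $H$-system $X$ gives a $G$-system $A\times X$, in which $A$ acts by translation on the first factor. A set $\{0\}\times D$ can return to itself only under elements of $H$. It follows that $S\cap H$ is measure expanding in $H$. Let $S'\subseteq S\cap H$ be given by Theorem \ref{thm:Main} for $H$. Every $G$-system restricts to an $H$-system, so each $S'+h$ is a set of recurrence in $G$.

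Let $S'+h$ be a set of rigidity for the free weak mixing $H$-system $(X,\mu,T)$. Let $(a,h')\in G$ act on $(X^A,\mu^A)$ by
\[
(x_b)_{b\in A}\mapsto(T^{h'}x_{b+a})_{b\in A}.
\]
The subgroup $H$ acts diagonally, so this $G$-system is weak mixing and has $S'+h$ as a set of rigidity. A point fixed by $(a,h')\neq0$ satisfies $x_0=T^{h'}x_a$. If $a=0$, this event is null by freeness. If $a\neq0$, it is null because $\mu$, being preserved by a free action of an infinite group, has no atoms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Strong}]
First write $G=A\oplus H$ as in Theorem \ref{thm:Finite}. If $G$ has infinite exponent, take $A=\{0\}$. Otherwise $G$ is a direct sum of cyclic groups of bounded order \cite[Theorem 6]{Kaplansky}, and we collect in $A$ the summands whose order occurs only finitely often.

Let $S$ be measure expanding. For each $a\in A$, apply Theorem \ref{thm:Finite} to $S-a$ to obtain a set $R_a$, and put $S':=\bigcup_{a\in A}(R_a+a)\subseteq S$. Each $t\in G$ has the form $h-a$ with $h\in H$ and $a\in A$, and then $S'+t\supseteq R_a+h$. So $S'$ is measure expanding.

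Fix $t\in G$. For each $a\in A$, choose $h_a\in H$ with $b_a:=a+t-h_a\neq0$. Take a free weak mixing system $(X_a,\mu_a,T_a)$ for which $R_a+h_a$ is a set of rigidity, and a set $D_a\subseteq X_a$ satisfying \eqref{eqn:Free} with $b=b_a$. Since
\[
\mu_a(D_a\cap T_a^{-(g+b_a)}D_a)\leq\mu_a(D_a\triangle T_a^{-g}D_a)\qquad\text{for all }g\in G,
\]
we have $\mu_a(D_a\cap T_a^{-s}D_a)\to0$ as $s$ runs through $R_a+h_a+b_a=R_a+a+t$. The product $(X,\mu,T)$ of these systems is weak mixing, the set $D:=\prod_aD_a$ has positive measure, and $\mu(D\cap T^{-s}D)\to0$ as $s$ runs through $S'+t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ackelsberg}
E.~M. Ackelsberg, \emph{Rigidity, weak mixing, and recurrence in abelian groups}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 1669--1705.

\bibitem{BGM}
C.~Badea, S.~Grivaux, and \'E.~Matheron, \emph{Rigidity sequences, Kazhdan sets and group topologies on the integers}, J. Anal. Math. \textbf{143} (2021), 313--347.

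\bibitem{BdJLR}
V.~Bergelson, A.~del Junco, M.~Lema\'nczyk, and J.~Rosenblatt, \emph{Rigidity and non-recurrence along sequences}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1464--1502.

\bibitem{Cherry}
C.~Cherry, \emph{Rigid-recurrent sequences for actions of finite exponent groups}, arXiv:2407.00276.

\bibitem{EfronStein}
B.~Efron and C.~Stein, \emph{The jackknife estimate of variance}, Ann. Statist. \textbf{9} (1981), 586--596.

\bibitem{ForrestThesis}
A.~H. Forrest, \emph{Recurrence in dynamical systems: a combinatorial approach}, Ph.D. thesis, The Ohio State University, 1990.

\bibitem{Forrest}
A.~H. Forrest, \emph{The construction of a set of recurrence which is not a set of strong recurrence}, Israel J. Math. \textbf{76} (1991), 215--228.

\bibitem{GTW}
E.~Glasner, B.~Tsirelson, and B.~Weiss, \emph{The automorphism group of the Gaussian measure cannot act pointwise}, Israel J. Math. \textbf{148} (2005), 305--329.

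\bibitem{GrPop}
J.~T. Griesmer, \emph{Recurrence, rigidity, and popular differences}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 1299--1316.

\bibitem{Griesmer}
J.~T. Griesmer, \emph{Separating measurable recurrence from strong recurrence via rigidity sequences}, arXiv:1808.05609.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Infinite abelian groups}, revised ed., University of Michigan Press, Ann Arbor, 1969.

\bibitem{Kaufman}
R.~Kaufman, \emph{A functional method for linear sets}, Israel J. Math. \textbf{5} (1967), 185--187.

\bibitem{KSZ}
I.~Kousek, V.~Saavedra-Araya, and R.~Zelada, \emph{Rigidity sequences with dense orbits}, arXiv:2612.15459.

\end{thebibliography}
\end{document}
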